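\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\dbar{\bar\partial}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[An Agmon distance for Bergman kernels]
{An Agmon distance for Bergman kernels\\ and the almost sure form\\ of Zelditch's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each smooth positive metric on a holomorphic line bundle $L$ we attach distances $d_\lambda$, built from a local radius of approximate analyticity. Away from the diagonal, the Bergman kernel of $L^\lambda$ is at most $\exp(-c\lambda d_\lambda)$. For almost every perturbation of the metric with the same local regularity, its local suprema are at least $\exp(-\lambda d_\lambda)$ for all large $\lambda$. Thus, almost surely, exponential decay along even one sequence of powers is equivalent to nondegeneracy of the limiting distance. This forces analyticity on a dense open set. On a Riemann surface it holds exactly when the analytic singular support is totally disconnected. In higher dimensions the singular support can be a Jordan curve.
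\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
Throughout, $X$ is a connected compact complex manifold of dimension $n$, and $g$ is a real analytic Hermitian metric on $X$. It determines a volume form, a distance $\rho$, and open balls $D(x,s)$. Let $L$ be a holomorphic line bundle with a $C^\infty$ metric $\phi$ of strictly positive curvature. The same letter denotes the local weight, so that a holomorphic frame has length $e^{-\phi}$. We write $B_\lambda$ for the orthogonal projection of $L^2(X,L^\lambda)$ onto the holomorphic sections, and $B_\lambda(z,z')$ for its kernel.

We say that $\phi$ has \emph{exponential decay} if for each $\delta>0$ there is $c>0$ such that
\begin{equation}\label{expdecay}
\sup_{\rho(z,z')\ge\delta}|B_\lambda(z,z')|\le e^{-c\lambda}\quad\text{for all large $\lambda$.}
\end{equation}
Real analytic metrics have this property; see \cite{christupper,RSV,deleporte}. For smooth metrics the left side is $O(e^{-c\sqrt\lambda})$ \cite{berndtsson,delin,lindholm}. Christ \cite{christupper} improved this to $\exp(-h(\lambda)\sqrt{\lambda\log\lambda})$ with $h\to\infty$, having shown earlier \cite{christslow} that no more is true in general. Hezari and Xu \cite{HX} obtained intermediate rates for Gevrey and quasianalytic metrics. In each of these bounds the rate is dictated by the least regular point of the metric.

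Zelditch asked which behavior is typical, and what the rate of decay reveals about $\phi$; see \cite{christupper}. He conjectured that \eqref{expdecay}, even along a sparse sequence of $\lambda$, forces $\phi$ to be real analytic. Christ \cite{christzelditch} proved this for weights on $\C^n$ that depend only on $\Re z$. We treat these questions without symmetry, and allow the regularity of $\phi$ to vary arbitrarily from point to point.

\subsection{A distance that governs off-diagonal decay}
Since $X$ is projective, we may fix a real analytic positive metric $\phi_0$ on $L$ and a real analytic embedding $X\subset\R^m$. We scale the embedding so that $|x-y|\le\rho(x,y)\le C|x-y|$. Write $\phi=\phi_0+u$, where $u$ is a function on $X$. Let $\D(x,s)$ be the Euclidean ball in $\C^m$.

\begin{definition}
A \emph{radius function} is a family of functions $r_\lambda:X\to(0,1]$, defined for all large integers $\lambda$, such that
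\begin{itemize}
\item[(R1)] $|r_\lambda(x)-r_\lambda(y)|\le\rho(x,y)$;
\item[(R2)] $r_\lambda(x)$ is nonincreasing in $\lambda$, and $\lambda r_\lambda(x)^2$ is nondecreasing;
\item[(R3)] $\lambda\min_X r_\lambda^2/\log\lambda\to\infty$.
\end{itemize}
Put $r_\infty=\lim r_\lambda$. For $\lambda\le\infty$ define
\[
d_\lambda(z,z')=\inf_\Gamma\int_\Gamma r_\lambda\,ds,
\]
where $\Gamma$ ranges over the rectifiable paths from $z$ to $z'$.
\end{definition}

\begin{definition}
A number $s\in(0,1]$ is \emph{$A$-admissible} for $\phi$ at $(x,\lambda)$ if there is a holomorphic function $F$ on $\D(x,s)$, real at real points, with
\[
\max_{|\alpha|\le3}\,\sup_{\D(x,s)}|\partial^\alpha F|\le A,
\qquad
\norm{u-F}_{C^2(X\cap\D(x,s))}\le e^{-\lambda s^2}.
\]
The metric $\phi$ is \emph{of class $r$} if there are $A$ and $\theta>0$ such that $\theta r_\lambda(x)$ is $A$-admissible at $(x,\lambda)$ for all $x$ and all large $\lambda$.
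\end{definition}

Every smooth metric has a radius function of its own, namely the supremum of its $A$-admissible radii for a fixed large $A$. The metric is of that class, and $r_\infty$ vanishes exactly on its analytic singular support (Lemma~\ref{lemma:own}). The theorems below therefore apply to every smooth positive metric.

\begin{theorem}\label{thm:upper}
Let $\phi$ be of class $r$. There is $c>0$ such that for all large $\lambda$,
\[
|B_\lambda(z,z')|\le e^{-c\lambda d_\lambda(z,z')}\quad\text{whenever }\rho(z,z')\ge\tfrac12 r_\lambda(z').
\]
\end{theorem}

Bergman kernels have zeros, so we state lower bounds for the local supremum
\[
B^\sharp_\lambda(z,z')=\sup\big\{|B_\lambda(w,w')|:\ w\in D(z,\tfrac14r_\lambda(z)),\ w'\in D(z',\tfrac14r_\lambda(z'))\big\}.
\]

\begin{theorem}\label{thm:lower}
Let $\phi$ be of class $r$, and let $\mathcal U$ be a neighborhood of $0$ in $C^\infty(X,\R)$. There is a random function $v\in\mathcal U$, given by the series \eqref{series}, such that $\phi+v$ is always a positive metric of class $r$. Almost surely, $\phi+v$ has the following properties.
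\begin{enumerate}
\item Its analytic singular support is exactly $S=\{r_\infty=0\}$.
\item For all large $\lambda$ and all $z,z'\in X$, its Bergman kernel satisfies
\[
B^\sharp_\lambda(z,z')\ge e^{-\lambda d_\lambda(z,z')}.
\]
\end{enumerate}
In particular, almost surely, for all large $\lambda$,
\begin{equation}\label{twosided}
-\log B^\sharp_\lambda(z,z')\asymp\lambda\,d_\lambda(z,z')
\quad\text{whenever }\rho(z,z')\ge r_\lambda(z)+r_\lambda(z').
\end{equation}
\end{theorem}

The lower bound holds for every large $\lambda$. It therefore excludes faster decay along any subsequence.

\subsection{Zelditch's conjecture}
The limit $d_\infty$ is a pseudometric. We call it \emph{nondegenerate} if it separates the points of $X$.

\begin{theorem}\label{thm:zelditch}
Let $\phi$ be of class $r$, let $S=\{r_\infty=0\}$, and let $v$ be as in Theorem~\ref{thm:lower}.
\begin{enumerate}
\item If $d_\infty$ is nondegenerate, then every metric of class $r$ has exponential decay. Otherwise there is $\delta>0$ such that almost surely the kernels of $\phi+v$ satisfy
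\[
\lim_{\lambda\to\infty}\lambda^{-1}\log\sup_{\rho(z,z')\ge\delta}|B_\lambda(z,z')|=0.
\]
\item If $S$ is totally disconnected, then $d_\infty$ is nondegenerate.
\item If $d_\infty$ is nondegenerate, then every connected subset of $S$ with more than one point has positive two-dimensional Hausdorff measure. In particular, $S$ is nowhere dense.
\item If $n=1$, then $d_\infty$ is nondegenerate if and only if $S$ is totally disconnected.
\end{enumerate}
\end{theorem}

By parts (1) and (2), the conjecture fails as literally stated: a metric singular at just one point has exponential decay. The theorem says what takes its place. In every class, almost surely, exponential decay along one sequence implies exponential decay along all sequences, and implies analyticity on a dense open set. On a Riemann surface the criterion is purely topological.

The converse statements here are almost sure ones. The word ``almost'' cannot be removed from Theorem~\ref{thm:lower}(2), since toric Bergman kernels decay exponentially between distinct torus orbits even when the metric is nowhere analytic \cite{zelditchtoric}. We do not know whether \emph{every} metric satisfying \eqref{expdecay} is analytic on a dense open set.

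\subsection{Orientation}
Both bounds come from locating the maximum of a weighted kernel, as in Agmon's method \cite{agmon}.

For the upper bound, we show that a solution of the Kodaira Laplacian loses a factor $e^{-c\lambda r^2}$ across a ball of radius $r=r_\lambda(x)$. The plan of comparing with a local analytic metric and then iterating is Christ's \cite{christupper}. He used analytic hypoellipticity for the local step. We instead conjugate by a Hamiltonian flow and continue analytically in time, in the manner of Combes and Thomas \cite{CT}. This gives the uniformity that we need when $r$ varies.

For the lower bound, consider $y\mapsto|B_\lambda(y,z')|e^{-\lambda d_\lambda(y,z)}$. If its maximum is attained near $z$, comparison with its value at $z'$ finishes the proof. If the maximum is attained at another point $x$, we show that almost any change in one random coefficient located at $x$ increases the maximum. So that event is very unlikely. Averaging over a single coefficient is borrowed from Wegner's estimate \cite{wegner}. The argument needs no asymptotic formula for the off-diagonal kernel, and no control of cancellation among paths.

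\section{Variants}

If $r$ is a radius function and $0<\delta\le1$, then so is $\min(r,\delta)$, and its distance is at least $\delta d_\lambda$. Theorem~\ref{thm:upper} therefore gives
\begin{equation}\label{fixeddelta}
|B_\lambda(z,z')|\le e^{-c_\delta\lambda d_\lambda(z,z')}\quad\text{for $\rho(z,z')\ge\delta$ and large $\lambda$.}
\end{equation}
Since $d_\lambda\ge\rho\cdot\min r_\lambda$, condition (R3) turns \eqref{fixeddelta} into the main theorem of \cite{christupper}, for analytic $g$. If $\phi$ is Gevrey of order $s>1$, Taylor polynomials of optimal degree show that it is of class $r_\lambda=\lambda^{-(s-1)/(2s-1)}$. This gives decay $\exp(-c\lambda^{s/(2s-1)})$; compare \cite{HX}.

For a nonempty closed set $S\subset X$, consider
\begin{equation}\label{distgauge}
r_\lambda(x)=\max\big(\min(\dist(x,S),1),\ \lambda^{-1/4}\big).
\end{equation}
This is a radius function, and $\phi_0$ is of this class. By Theorem~\ref{thm:lower}, some metric of this class has singular support exactly $S$. One choice of $S$ shows that Theorem~\ref{thm:zelditch}(4) is special to Riemann surfaces.

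\begin{theorem}\label{thm:jordan}
If $n\ge2$, there is a smooth positive metric on $L$ that has exponential decay and whose analytic singular support is a Jordan curve.
\end{theorem}

\section{Twisted operators and standard estimates}

Two conventions are in force from now on. Once $\lambda$ is fixed, we write $r(x)$ and $d$ for $r_\lambda(x)$ and $d_\lambda$. By (R3), any fixed power of $\lambda$ is at most $e^{\eta\lambda r(x)^2}$, for any fixed $\eta>0$ and all large $\lambda$, uniformly in $x$; we use this without comment.

From (R1), with $s=\rho(x,y)$ and $s'=\min(s,r(x))$,
\begin{equation}\label{dbounds}
r(x)s'-\tfrac12s'^2\le d(x,y)\le r(x)s+\tfrac12s^2.
\end{equation}

\subsection{The Kodaira Laplacian}
For $(0,1)$ forms with values in $L^\lambda$, put
\[
Q(\alpha,\beta)=\langle\dbar\alpha,\dbar\beta\rangle+\langle\dbar^*\alpha,\dbar^*\beta\rangle,
\qquad
\norm{\alpha}_1^2=\norm{\nabla\alpha}^2+\lambda\norm{\alpha}^2,
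\]
where $\nabla$ is the Chern connection. We write $\norm{\alpha}_{1,U}$ for the same norm over an open set $U$, and $\square_\lambda$ for the operator associated with $Q$. For large $\lambda$,
\begin{equation}\label{coercive}
Q(\alpha,\alpha)\ge c\norm{\alpha}_1^2.
\end{equation}
Indeed, the basic integration by parts identity \cite{hormander} controls $\norm{\nabla^{0,1}\alpha}^2+\lambda\norm{\alpha}^2$. Since the curvature of $\nabla$ is $O(\lambda)$, a second integration by parts controls $\norm{\nabla^{1,0}\alpha}^2$. Thus $\square_\lambda$ is invertible, and
\begin{equation}\label{kohn}
B_\lambda f=f-\dbar^*\square_\lambda^{-1}\dbar f.
\end{equation}

In a holomorphic chart, multiply the coefficients of $\alpha$ by $e^{-\lambda\phi}$. Then $\alpha$ becomes a $\C^n$-valued function, the weight disappears from the integrals, and the connection of $L^\lambda$ becomes
\[
\nabla=d-i\lambda\vartheta,\qquad\vartheta=i(\dbar\phi-\partial\phi).
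\]
The form $\vartheta$ is real, and $d\vartheta=2i\partial\dbar\phi$ is nondegenerate. With $J\alpha=(\alpha,\nabla\alpha)$, for forms supported in the chart we have
\begin{equation}\label{localform}
Q(\alpha,\beta)=\int\langle\mathcal A(y)J\alpha,J\beta\rangle\,dy.
\end{equation}
The matrix $\mathcal A$ is real analytic, and depends only on $g$ and the chart. We use a fixed finite atlas.

\subsection{Three standard inequalities}
Let $\mathcal K$ be the set of smooth metrics in a fixed small $C^2$ ball about $\phi$, so that their curvatures are uniformly positive. The constants in (a) and (b) are uniform on $\mathcal K$.

\smallskip
(a) The weight $\lambda\phi$ varies by $O(1)$ on a ball of radius $1/\lambda$. Hence every section $s$ holomorphic on that ball satisfies
\begin{equation}\label{submean}
|s(x)|\le C\lambda^n\norm{s}_{L^2(D(x,1/\lambda))}.
\end{equation}

(b) The H\"ormander--Demailly estimate \cite{demailly}. Let $\phi_*\in\mathcal K$. Let $\Psi$ be smooth except for a logarithmic pole at one point, with $i\partial\dbar\Psi\ge-i\partial\dbar\phi_*$. For large $\lambda$, independently of $\Psi$, every smooth closed $(0,1)$ form $\beta$ with values in $L^\lambda$ that vanishes near the pole equals $\dbar h$ for some $h$ with
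\begin{equation}\label{hormander}
\norm{he^{-\lambda\Psi/2}}\le C\norm{\beta e^{-\lambda\Psi/2}}.
\end{equation}

(c) The Remez inequality \cite{BE}, together with the equivalence of norms on polynomials of bounded degree. If $q$ is a complex polynomial of degree at most $N$ with $q'(0)\neq0$, and $0<\eta\le1$, then
\begin{equation}\label{remez}
\big|\{t\in[-2,2]:|q(t)|\le\eta|q'(0)|\}\big|\le C_N\eta^{1/N}.
\end{equation}

We also use that $|B_\lambda(z,z)|\ge c\lambda^n$ for each fixed smooth positive metric and all large $\lambda$ \cite{tian,zelditch}.

\section{Radius functions and the random series}

Let $\tilde u$ be the extension of $u$ to a neighborhood of $X$ in $\R^m$ by the nearest point retraction, which is real analytic.

\begin{lemma}\label{lemma:own}
Fix $A>\max_{|\alpha|\le3}\sup_X|\partial^\alpha\tilde u|$. Let $r_\lambda(x)$ be the supremum of the $A$-admissible radii at $(x,\lambda)$. Then $r$ is a radius function, $\phi$ is of class $r$, and $\{r_\infty=0\}$ is the analytic singular support of $\phi$. Moreover, for any radius function $r$, a metric of class $r$ is analytic on $\{r_\infty>0\}$.
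\end{lemma}

\begin{proof}
Suppose $s$ is admissible at $(x,\lambda)$. Then so is every smaller positive number, and $s-|x-y|$ is admissible at $(y,\lambda)$ if it is positive. Also $s$ is admissible at $(x,\lambda')$ for $\lambda'\le\lambda$, and $s\sqrt{\lambda/\lambda'}$ is admissible there for $\lambda'\ge\lambda$. This gives (R1) and (R2), and shows that $r_\lambda/2$ is admissible.

Given $M$, let $s=M\sqrt{\log\lambda/\lambda}$. Let $F$ be the Taylor polynomial of $\tilde u$ at $x$ of some fixed degree $j>2M^2+3$. For large $\lambda$ its derivatives of order at most $3$ are bounded by $A$ on $\D(x,s)$. The error in $C^2$ is $O(s^{j-1})$, which is eventually less than $\lambda^{-M^2}=e^{-\lambda s^2}$. This proves (R3).

If a fixed radius is admissible at $x$ for all large $\lambda$, a subsequence of the functions $F$ converges to a holomorphic extension of $u$. Conversely, if $u$ is analytic near $x$, the extension of $\tilde u$ makes a fixed small radius admissible for all $\lambda$.
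\end{proof}

Now let $r$ be any radius function. For each integer $\mu$, choose a maximal $1/\mu$-separated set $\mathcal N_\mu\subset X$. It has $O(\mu^{2n})$ elements. For $p\in\mathcal N_\mu$ put
\[
a_{\mu,p}=e^{-\eps\mu r_\mu(p)^2},\qquad\pi_{\mu,p}(y)=e^{-\sigma\mu(y-p)^2},
\]
where $y^2=\sum y_j^2$ for $y\in\C^m$. The small constant $\eps$ and the large constant $\sigma$ are those of Proposition~\ref{prop:step} below. Let $\xi_{\mu,p}$ be independent and uniformly distributed on $[-1,1]$, and define
\begin{equation}\label{series}
v=\sum_{\mu\ge\mu_0}v_\mu,\qquad v_\mu=\sum_{p\in\mathcal N_\mu}\xi_{\mu,p}\,a_{\mu,p}\,\pi_{\mu,p}.
\end{equation}

\begin{lemma}\label{lemma:series}
Let $\phi$ be of class $r$, and let $\mu_0$ be sufficiently large. For every choice of the coefficients we have $v\in\mathcal U$, $\phi+v\in\mathcal K$, and $\sup_X|v_\mu|\le\mu^{-2}$, and $\phi+v$ is of class $r$. Almost surely the singular support of $\phi+v$ is $S=\{r_\infty=0\}$.
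\end{lemma}

\begin{proof}
Let $\theta$ be small and $y\in\D(x,\theta r_\mu(x))$. By (R1),
\[
r_\mu(x)\le r_\mu(p)+C|\Re y-p|+C\theta r_\mu(x).
\]
Hence $r_\mu(x)^2\le8r_\mu(p)^2+8C^2|\Re y-p|^2$. If $\sigma\ge C^2\eps$ and $\sigma\theta^2\le\eps/16$, then
\begin{align*}
|a_{\mu,p}\pi_{\mu,p}(y)|
&=\exp\big(-\eps\mu r_\mu(p)^2-\sigma\mu|\Re y-p|^2+\sigma\mu|\Im y|^2\big)\\
&\le e^{-\eps\mu r_\mu(x)^2/16}.
\end{align*}
Differentiation and summation over $p$ cost powers of $\mu$. So for each $j$ and all large $\mu$,
\begin{equation}\label{vmu}
\norm{v_\mu}_{C^j(\D(x,\theta r_\mu(x)))}\le\mu^{-2}e^{-\eps\mu r_\mu(x)^2/32}.
\end{equation}
This gives the first three assertions.

By (R2) and \eqref{vmu}, $\sum_{\mu_0\le\mu\le\lambda}v_\mu$ is bounded in $C^3$ on $\D(x,\theta r_\lambda(x))$. At a point $y\in X$ of this ball we have $r_\lambda(y)\ge r_\lambda(x)/2$. For $\mu>\lambda$ it follows that
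\[
\mu r_\mu(y)^2\ge\lambda r_\lambda(y)^2\ge\lambda r_\lambda(x)^2/4.
\]
So \eqref{vmu}, applied with center $y$, shows that the tail $\sum_{\mu>\lambda}v_\mu$ is $O(e^{-\eps\lambda r_\lambda(x)^2/128})$ in $C^2$ on $X\cap\D(x,\theta r_\lambda(x))$. Adding the partial sum to the approximant of $u$, and decreasing $\theta$, we see that $\phi+v$ is of class $r$. In particular it is analytic off $S$.

Fix $x\in S$ and an integer $M$. Let $E$ be the event that $u+v$ agrees on $X\cap\D(x,1/M)$ with a holomorphic function on $\D(x,1/M)$ bounded by $M$. Take an analytic curve in $X$ through $x$ and evaluate it at a small imaginary time. This gives a point $y\in\D(x,1/M)$ with $\Re(y-x)^2<0$.

Choose $p\in\mathcal N_\mu$ within $1/\mu$ of $x$. Then $a_{\mu,p}=e^{-o(\mu)}$, and $|\pi_{\mu,p}(y)|\ge e^{c\mu}$ for large $\mu$. Freeze all coefficients except $\xi_{\mu,p}$. If two values $\xi,\xi'$ both lie in $E$, the identity theorem along the curve gives
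\[
|\xi-\xi'|\,a_{\mu,p}|\pi_{\mu,p}(y)|\le2M.
\]
Thus $E$ has probability at most $e^{-c\mu/2}$ for all large $\mu$, and so is null. Let $M$ run over the integers and $x$ over a countable dense subset of $S$. Since the singular support is closed, it almost surely contains $S$.
\end{proof}

\section{Two near-diagonal bounds}

The global theorems follow from two statements at the scale $r(x)$. The first is an upper bound.

\begin{proposition}\label{prop:decay}
Let $\phi$ be of class $r$. There is $c>0$ such that the following holds for all large $\lambda$ and all $x\in X$. If $\square_\lambda\alpha=0$ in $D(x,r(x)/100)$, then
\[
\norm{\alpha}_{1,D(x,1/\lambda)}\le e^{-c\lambda r(x)^2}\norm{\alpha}_{1,D(x,r(x)/100)}.
\]
\end{proposition}

The second says that a small Gaussian bump in the metric almost always carries a section a short distance in any prescribed direction. It makes no use of the class of $\phi$.

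\begin{proposition}\label{prop:step}
There are positive constants $\gamma\le1/9$, $\eps$, $\sigma$, $c$, depending only on $\mathcal K$, such that the following holds for all large $\lambda$. The constant $\sigma$ may be taken arbitrarily large.

Let $\phi_*\in\mathcal K$, and measure all norms using $\phi_*$. Let $x\in X$ and $r=r(x)$, and let $p\in\mathcal N_\lambda$ satisfy $\rho(x,p)\le1/\lambda$. Let $b$ be a holomorphic section of $L^\lambda$ with
\begin{equation}\label{growth}
|b(x)|=1,\qquad|b(y)|\le2e^{\lambda d(x,y)}\quad\text{for all }y\in X.
\end{equation}
For real $t$, let $b_t$ be the holomorphic section that represents, for the metric $\phi_*+ta_{\lambda,p}\pi_{\lambda,p}$, the linear functional that $b$ represents for $\phi_*$.

Then for every $x_0$ with $\rho(x,x_0)=\gamma r$ there is $x_1\in D(x_0,\gamma r/4)$ such that
\[
|b_t(x_1)|\ge e^{-\gamma\lambda r^2/4}
\]
for all $t\in[-2,2]$ outside a set of measure at most $e^{-c\lambda r^2}$.
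\end{proposition}

We first deduce Theorems~\ref{thm:upper} and~\ref{thm:lower}. The propositions are proved in \S\ref{sec:decay} and \S\ref{sec:step}.

\section{From the near-diagonal bounds to the global bounds}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $z'$. By \eqref{submean} and the Riesz representation theorem, there is a section $f$ supported in the closure of $D(z',1/\lambda)$ with $\norm f\le C\lambda^n$ and $|B_\lambda f(z)|=|B_\lambda(z,z')|$ for all $z$. Let $\alpha=\square_\lambda^{-1}\dbar f$. By \eqref{coercive}, $\norm{\alpha}_1\le C\lambda^n$. Put
\[
W(x)=\norm{\alpha}_{1,D(x,1/\lambda)},
\]
a continuous function of $x$.

Suppose $\rho(x,z')\ge r(x)/50$. Then $\square_\lambda\alpha=0$ in $D(x,r(x)/100)$. Cover this ball by $O(\lambda^{2n})$ balls of radius $1/\lambda$ centered in it. After decreasing $c$, Proposition~\ref{prop:decay} gives
\[
W(x)\le\tfrac12e^{-c\lambda r(x)^2}\sup_{D(x,r(x)/100)}W.
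\]
On this ball $d(x,\cdot)\le r(x)^2$. So a positive maximum of $W(x)e^{c\lambda d(x,z')}$ can be attained only where $\rho(x,z')<r(x)/50$. At such a point $\rho(x,z')\le r(z')/49$, and hence $d(x,z')\le r(z')^2/40$. It follows that for every $z$,
\[
W(z)\le C\lambda^n\exp\big(c\lambda r(z')^2/40-c\lambda d(z,z')\big).
\]

If $\rho(z,z')\ge r(z')/2$, then $d(z,z')\ge\frac38r(z')^2$ by \eqref{dbounds}. Also $B_\lambda f=-\dbar^*\alpha$ on $D(z,1/\lambda)$, by \eqref{kohn}. Now \eqref{submean} gives
\[
|B_\lambda(z,z')|\le C\lambda^nW(z)\le e^{-c\lambda d(z,z')/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In view of Lemma~\ref{lemma:series}, only part (2) and \eqref{twosided} remain.

Fix a large $\lambda$ and $z,z'\in\mathcal N_\lambda$. Fix a nonzero linear functional on the fiber $L^\lambda_{z'}$, and compose it with evaluation at $z'$. Let $b$ represent the resulting functional on holomorphic sections, for the metric $\phi+v$. Then $b\ne0$, and $|b(y)|$ is a constant multiple of $|B_\lambda(y,z')|$.

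Write $|\cdot|_0$ for the pointwise norm given by $\phi+v-v_\lambda$. It does not depend on the coefficients $\xi_{\lambda,p}$. Since $|\lambda v_\lambda|\le1/\lambda$, it agrees with the norm of $\phi+v$ up to a factor between $2^{-1/2}$ and $2^{1/2}$. Define
\[
\mathcal M(\xi)=\max_{y\in X}|b(y)|_0\,e^{-\lambda d(y,z)}.
\]
For $p\in\mathcal N_\lambda$, let $E_p$ be the event that this maximum is attained at some $x$ with
\[
\rho(x,p)\le1/\lambda,\qquad\rho(x,z)\ge r(z)/8.
\]
The function $\mathcal M$ is continuous and $E_p$ is closed, in the product topology. We claim that
\begin{equation}\label{prob}
\mathbb P(E_p)\le\exp(-c\lambda\min_X r^2).
\end{equation}

Freeze every coefficient except $\xi_{\lambda,p}$. The corresponding slice of $E_p$ is a compact subset of $[-1,1]$. If it is nonempty, choose a point $\xi^*$ of the slice at which $\mathcal M$ is largest. Let $x$ be as in the definition of $E_p$ for this value, and write $r=r(x)$. By the triangle inequality for $d$, a constant multiple of $b$ satisfies \eqref{growth}, with $\phi_*$ equal to the value of $\phi+v$ at $\xi^*$.

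We have $r\le r(z)+\rho(x,z)\le9\rho(x,z)$, so $\rho(x,z)\ge\gamma r$. Every path from $x$ to $z$ therefore meets the sphere of radius $\gamma r$ about $x$. Hence some $x_0$ on that sphere satisfies $d(x,z)=d(x,x_0)+d(x_0,z)$. By \eqref{dbounds}, every $x_1\in D(x_0,\gamma r/4)$ satisfies
\[
d(x_1,z)\le d(x,z)-\gamma r^2/2.
\]
Apply Proposition~\ref{prop:step}. For all $t$ outside its exceptional set, with $\xi^*+t\in[-1,1]$,
\[
\mathcal M(\xi^*+t)\ge\tfrac12e^{-\gamma\lambda r^2/4}e^{\gamma\lambda r^2/2}\mathcal M(\xi^*)>\mathcal M(\xi^*).
\]
By the choice of $\xi^*$, no such point $\xi^*+t$ belongs to the slice. Thus every slice has measure at most $\exp(-c\lambda\min r^2)$, which proves \eqref{prob}.

For each $\lambda$ there are $O(\lambda^{6n})$ triples $(z,z',p)$. By (R3) and the Borel--Cantelli lemma, almost surely none of these events occurs once $\lambda$ is large. The maximum is then attained at some $w\in D(z,r(z)/8)$. Comparing with $y=z'$ gives
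\[
|B_\lambda(w,z')|\ge\tfrac12|B_\lambda(z',z')|\,e^{-\lambda d(z,z')}\ge c\lambda^ne^{-\lambda d(z,z')}.
\]
For arbitrary $z,z'\in X$, pass to the nearest points of $\mathcal N_\lambda$. This changes $\lambda d$ by at most $2$, and part (2) follows.

Finally, suppose $\rho(z,z')\ge r(z)+r(z')$. Considering the two ends of a path from $z$ to $z'$, we get $d(z,z')\ge\frac12(r(z)^2+r(z')^2)$. For $w,w'$ as in the definition of $B^\sharp_\lambda$, \eqref{dbounds} then gives $d(w,w')\ge\frac7{16}d(z,z')$. Also $\rho(w,w')\ge\frac12r(w')$. Theorem~\ref{thm:upper}, applied to $\phi+v$, now gives the other half of \eqref{twosided}.
\end{proof}

\section{Proof of Proposition~\ref{prop:decay}}\label{sec:decay}

\subsection{Passage to an analytic metric}
Write $r=r(x)$ and $R=\kappa r$, where $\kappa$ is a small constant. Use real coordinates $y\in\R^{2n}$ from a chart centered at $x$. Let $U=\{|y|<R\}$, and let $U_\C$ be the corresponding ball in $\C^{2n}$. For small $\kappa$ we have $U\subset D(x,r/100)$, and the complexified embedding of $X$ maps $U_\C$ into $\D(x,\theta r)$.

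Let $F$ be given by admissibility, and put $\phi'=\phi_0+F$. This function is holomorphic on $U_\C$, with bounded derivatives through order $3$, and
\[
\norm{\phi-\phi'}_{C^2(U)}\le Ce^{-\theta^2\lambda r^2}.
\]
Let $\vartheta'$, $\nabla'$, $J'$ and $Q'$ be the objects obtained by using $\phi'$ in place of $\phi$ in \eqref{localform}. Put $\omega'=d\vartheta'$. Its matrix is close to that of $d\vartheta$ at the center, and varies by $O(R)$ on $U_\C$. For small $\kappa$ it therefore has a bounded inverse on $U_\C$.

The norms $\norm{\cdot}_1$ defined by $\nabla$ and by $\nabla'$ are comparable, and on $H^1_0(U)$,
\begin{equation}\label{QQ}
|Q(\beta_1,\beta_2)-Q'(\beta_1,\beta_2)|\le e^{-\theta^2\lambda r^2/2}\norm{\beta_1}_1\norm{\beta_2}_1.
\end{equation}
In particular $Q'$ satisfies \eqref{coercive} on $H^1_0(U)$.

Choose a real $\chi\in C_0^\infty(U)$ equal to $1$ for $|y|\le\frac34R$, with $|d\chi|\le C/R$. Since $\square_\lambda\alpha=0$ in $U$, for $\beta\in H^1_0(U)$ we have
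\[
\ell(\beta):=Q(\chi\alpha,\beta)=Q(\chi\alpha,\beta)-Q(\alpha,\chi\beta).
\]
The last expression depends only on the restriction of $\beta$ to $\{|y|\ge\frac34R\}$. Also $\norm{\ell}\le\lambda^C\norm{\alpha}_{1,U}$. Define $\alpha_0\in H^1_0(U)$ by
\[
Q'(\alpha_0,\beta)=\ell(\beta)\quad\text{for all }\beta\in H^1_0(U).
\]
By \eqref{QQ} and coercivity,
\[
\norm{\chi\alpha-\alpha_0}_1\le\lambda^Ce^{-\theta^2\lambda r^2/2}\norm{\alpha}_{1,U}.
\]
It therefore suffices to prove that, for some constant $\tau_0>0$,
\begin{equation}\label{goal}
\norm{\alpha_0}_{1,\{|y|<R/4\}}\le Ce^{-\tau_0\lambda R^2}\norm{\ell}.
\end{equation}

\subsection{A Hamiltonian flow}
Fix a smooth function $\chi_0$ equal to $1$ on $[0,\frac1{16}]$ and to $0$ on $[\frac14,\infty)$. Put $\psi(y)=R^2\chi_0(|y|^2/R^2)$. Define $H$ by $\iota_H\omega'=d\psi$, and let $\Phi_\tau$ be its flow.

Although $\psi$ is not analytic, the orbits of this flow are. Define $H_0$ by $\iota_{H_0}\omega'=d(y^2)$. This vector field is holomorphic and $O(R)$ on $U_\C$, and its flow $\varphi_\tau$ preserves $y^2$. Since $H=\chi_0'(|y|^2/R^2)H_0$, we have
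\[
\Phi_\tau(y)=\varphi_{\tau\chi_0'(|y|^2/R^2)}(y)\quad\text{for }|y|\le R/2,
\]
and $\Phi_\tau(y)=y$ for $|y|\ge R/2$.

For complex $y$ with $|y|<\frac34R$, the flow $\varphi_\tau(y)$ is holomorphic in $(\tau,y)$ for $\tau$ in a disc of fixed radius. It satisfies $\varphi_\tau(y)-y=O(R|\tau|)$. By Cauchy's estimates, $\Phi_\tau(y)$ and its differential $D\Phi_\tau(y)$ are thus holomorphic in $\tau$ in a fixed disc, and
\begin{equation}\label{flow}
|\Phi_\tau(y)-y|\le CR|\tau|,\qquad|D\Phi_\tau(y)-I|\le C|\tau|.
\end{equation}

For real $\tau$, Cartan's formula gives $\Phi_\tau^*\vartheta'=\vartheta'+d\Theta_\tau$, where
\[
\Theta_\tau=\int_0^\tau\big(\vartheta'(H)+\psi\big)\circ\Phi_s\,ds.
\]
Define $V_\tau\beta=e^{-i\lambda\Theta_\tau}\,\beta\circ\Phi_\tau$, acting on each component. This is an automorphism of $H^1_0(U)$, and
\[
\nabla'V_\tau\beta=e^{-i\lambda\Theta_\tau}\Phi_\tau^*(\nabla'\beta).
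\]
On $\{|y|\ge R/2\}$ the operator $V_\tau$ is the identity. On $\{|y|\le R/4\}$ it is multiplication by $e^{-i\lambda\tau R^2}$.

\subsection{Continuation to complex time}
Let $M_\tau$ be the matrix that acts on $J'\beta$ as the identity on the first entry and as $(D\Phi_\tau)^T$ on the gradient. Put
\[
\mathcal A_\tau=\det(D\Phi_\tau)\,(M_\tau^T)^{-1}(\mathcal A\circ\Phi_\tau)M_\tau^{-1},
\qquad
Q_\tau(\beta_1,\beta_2)=\int\langle\mathcal A_\tau J'\beta_1,J'\beta_2\rangle\,dy.
\]
For real $\tau$, a change of variables gives
\[
Q'(\beta_1,\beta_2)=Q_\tau(V_\tau\beta_1,V_\tau\beta_2).
\]

The matrix $\mathcal A_\tau$ is holomorphic in $\tau$, and $\mathcal A_\tau-\mathcal A=O(|\tau|)$ by \eqref{flow}. The constant here does not depend on $\lambda$. Hence there is $\tau_0>0$ such that
\[
\Re Q_\tau(\beta,\beta)\ge c\norm{\beta}_1^2\quad\text{for }|\tau|\le2\tau_0.
\]
By the Lax--Milgram theorem, the equation $Q_\tau(\alpha_\tau,\cdot)=\ell$ has a unique solution $\alpha_\tau\in H^1_0(U)$. It depends holomorphically on $\tau$, and $\norm{\alpha_\tau}_1\le C\norm\ell$.

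For real $\tau$ we have $\ell\circ V_\tau=\ell$, and therefore $\alpha_\tau=V_\tau\alpha_0$. Thus
\[
\alpha_\tau=e^{-i\lambda\tau R^2}\alpha_0\quad\text{on }\{|y|<R/4\}.
\]
Both sides are holomorphic in $\tau$, so the identity persists for complex $\tau$. Taking $\tau=i\tau_0$ gives \eqref{goal}. \qed

\section{Proof of Proposition~\ref{prop:step}}\label{sec:step}

Write $\pi=\pi_{\lambda,p}$ and $a=a_{\lambda,p}$. Let $B$ be the Bergman projection for $\phi_*$, and put
\[
b'=B(\pi b).
\]
We show first that $b'$ is not too small, next that it reaches a neighborhood of $x_0$, and finally that this forces $b_t$ to do so as well.

The constants are chosen in the order $\gamma,\eps,\kappa,\delta,\sigma$. The first two are fixed in \S\ref{sub:reach}, using only constants that depend on $\mathcal K$, and satisfy $\eps\le1/32$.

By \eqref{growth} and \eqref{dbounds}, for large $\sigma$ and then large $\lambda$,
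\[
|\pi b(y)|\le4\exp\big(\lambda(rs-c_1\sigma s^2)\big),\qquad s=\rho(x,y),
\]
where $c_1>0$ depends only on $X$. Given $\eps$ and $\delta$, we can therefore choose $\sigma$ so that
\begin{equation}\label{pib}
|\pi b|\le4e^{\eps\lambda r^2/2}\ \text{ on }X,\qquad|\pi b|\le4e^{-\lambda r^2}\ \text{ off }D(x,\delta r).
\end{equation}
In particular $\norm{b'}\le\norm{\pi b}\le e^{\eps\lambda r^2}$.

\subsection{A lower bound for the norm}
Let $R=\kappa r$, and use holomorphic coordinates $y$ centered at $x$. Let $0\le\chi\le1$ be a fixed cutoff function, dilated so that it equals $1$ for $|y|\le R/2$ and is supported in $\{|y|<R\}$. Put
\[
\Psi(y)=\eta R^2\chi(y/2)\log\frac{|y|^2}{4R^2}\le0.
\]
This function is plurisubharmonic for $|y|<R$, and its second derivatives are $O(\eta)$ elsewhere. Fix $\eta>0$, depending only on $\mathcal K$, so that \eqref{hormander} applies.

On the support of $\chi$ we have $|b|\le2e^{C\lambda rR}$. On the support of $\dbar\chi$ we have $\Psi\ge-CR^2$. So for $\kappa$ sufficiently small, there is a solution of $\dbar h=b\,\dbar\chi$ with
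\[
\norm{he^{-\lambda\Psi/2}}+\norm{\chi b}\le e^{\eps\lambda r^2/2}.
\]
The section $\tilde b=\chi b-h$ is holomorphic on $X$, and $\norm{\tilde b}\le e^{\eps\lambda r^2/2}$.

Choose $\delta\le\gamma$ so small that $\Psi\le-4r^2$ on $D(x,\delta r)$. By \eqref{pib}, $|\pi b|e^{\lambda\Psi/2}\le4e^{-\lambda r^2}$ everywhere. Hence
\[
|\langle\pi b,h\rangle|\le Ce^{-\lambda r^2/2}.
\]
On the other hand, $\chi=1$ and $\pi\ge\frac12$ on $D(x,1/\lambda)$. So \eqref{submean} gives
\[
\langle\pi b,\chi b\rangle=\int\pi\chi|b|^2\ge c\lambda^{-2n}.
\]
Since $\langle b',\tilde b\rangle=\langle\pi b,\tilde b\rangle$, we conclude that
\begin{equation}\label{normlower}
\norm{b'}\ge e^{-\eps\lambda r^2}.
\end{equation}

\subsection{Reaching the prescribed point}\label{sub:reach}
By \eqref{pib},
\[
\norm{b'}^2=\langle\pi b,b'\rangle\le e^{\eps\lambda r^2}\norm{b'}_{L^2(D(x,\gamma r))}+Ce^{-\lambda r^2}\norm{b'}.
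\]
Together with \eqref{normlower} and \eqref{submean}, this gives
\begin{equation}\label{sups}
\sup_{D(x,\gamma r)}|b'|\ge e^{-4\eps\lambda r^2},\qquad\sup_X|b'|\le e^{2\eps\lambda r^2}.
\end{equation}

Now use holomorphic coordinates $y$ centered at $x_0$, and a holomorphic frame in which $|\phi_*(y)|\le C|y|^2$. There is a constant $K\ge1$, depending only on the atlas, such that for small $\gamma$,
\[
\{|y|\le\gamma r/K\}\subset D(x_0,\gamma r/4),\qquad D(x,\gamma r)\subset\{|y|\le K\gamma r\},
\]
and $\{|y|\le2K\gamma r\}$ lies in the chart. On this last ball the weight $\lambda\phi_*$ is $O(\lambda\gamma^2r^2)$.

For a holomorphic function $f$, the quantity $\log\max_{|y|\le s}|f|$ is convex in $\log s$. Apply this to $b'$ with the radii $\gamma r/K$, $K\gamma r$ and $2K\gamma r$. By \eqref{sups}, there is $x_1\in D(x_0,\gamma r/4)$ with
\[
|b'(x_1)|\ge\exp\big(-C_2(\eps+\gamma^2)\lambda r^2\big),
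\]
where $C_2\ge1$ depends only on $\mathcal K$. Fix $\gamma\le1/(32C_2)$, small enough for the inclusions above, and put $\eps=\gamma^2$. Then
\begin{equation}\label{reach}
|b'(x_1)|\ge e^{-\gamma\lambda r^2/16}.
\end{equation}

\subsection{Dependence on the coefficient}
Put $m_t=e^{-2t\lambda a\pi}-1$. By definition, $\langle(1+m_t)b_t,s\rangle=\langle b,s\rangle$ for every holomorphic section $s$. Equivalently, $(I+Bm_t)b_t=b$.

Let $T=1/(4\lambda a)$. For complex $t$ with $|t|\le T$ we have $|m_t|\le\frac23$ and $|m_t|\le\pi$. The formula
\[
b_t-b=-(I+Bm_t)^{-1}B(m_tb)
\]
therefore extends $b_t$ holomorphically to this disc, with $\norm{b_t-b}\le3\norm{\pi b}$. Its derivative at $t=0$ is $2\lambda ab'$.

Identify the fiber at $x_1$ isometrically with $\C$, and put $f(t)=b_t(x_1)$. Since $a\asymp e^{-\eps\lambda r^2}$, the estimates \eqref{submean} and \eqref{reach} give
\[
|f'(0)|\ge e^{-\gamma\lambda r^2/8},\qquad
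\sup_{|t|\le T}|f(t)-f(0)|\le e^{2\eps\lambda r^2},\qquad
T\ge4e^{\eps\lambda r^2/2}.
\]
Let $q$ be the Taylor polynomial of $f$ of degree $N=\lceil4/\eps\rceil$. Cauchy's estimates give $|f-q|\le e^{-\lambda r^2}$ on $[-2,2]$. The degree $N$ does not depend on $\lambda$. By \eqref{remez},
\[
|q(t)|\ge2e^{-\gamma\lambda r^2/4}
\]
for all $t\in[-2,2]$ outside a set of measure at most $Ce^{-\gamma\lambda r^2/(8N)}$. For these $t$ we have $|f(t)|\ge e^{-\gamma\lambda r^2/4}$. \qed

\section{The geometry of the limiting distance}

\begin{proof}[Proof of Theorem~\ref{thm:zelditch}]
(1) If $d_\infty$ is nondegenerate, it has a positive minimum on the compact set $\{\rho\ge\delta\}$. Since $d_\lambda\ge d_\infty$, exponential decay follows from \eqref{fixeddelta}.

Suppose instead that $d_\infty(z,z')=0$ with $z\ne z'$. Then $r_\infty(z)=r_\infty(z')=0$. Applying monotone convergence on each path shows that $d_\lambda(z,z')\to0$. Take $\delta=\rho(z,z')/2$. Theorem~\ref{thm:lower} gives
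\[
\sup_{\rho\ge\delta}|B_\lambda|\ge e^{-o(\lambda)}.
\]
The reverse bound $|B_\lambda|\le\lambda^C$ follows from \eqref{submean}.

(2) Suppose $d_\infty(z,z')=0$ with $z\neq z'$. Choose paths $\Gamma_j$ from $z$ to $z'$ with $\int_{\Gamma_j}r_\infty\,ds\to0$. A subsequence converges in the Hausdorff metric to a connected compact set containing $z$ and $z'$. This set lies in $S$. Otherwise the $\Gamma_j$ would contain arcs of fixed positive length on which $r_\infty$ is bounded below. Hence $S$ is not totally disconnected.

(3) Fix $x_0\in S$ and put $\psi=d_\infty(x_0,\cdot)$. By \eqref{dbounds},
\[
|\psi(y)-\psi(x)|\le\tfrac12\rho(x,y)^2\quad\text{for }x\in S,\ y\in X.
\]
It follows that the Hausdorff measures satisfy
\begin{equation}\label{hausdorff}
\mathcal H^1(\psi(E))\le C\,\mathcal H^2(E)\quad\text{for }E\subset S.
\end{equation}
If $E$ is connected, contains $x_0$, and has $\mathcal H^2(E)=0$, then $\psi(E)$ is a null interval containing $0$. So $d_\infty(x_0,\cdot)$ vanishes on $E$, and nondegeneracy forces $E=\{x_0\}$. In particular $S$ contains no smooth arc, and so has empty interior.

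(4) Let $n=1$, and let $\psi$ be as above. We show that $\psi(S)$ is null, by the argument for the $C^{1,1}$ form of Sard's theorem in the plane \cite{bates}.

If $x$ is a point of Lebesgue density of $S$, then $r_\infty(y)\le\dist(y,S)=o(\rho(x,y))$ as $y\to x$. Hence $|\psi(y)-\psi(x)|=o(\rho(x,y)^2)$. Given $\eta>0$, the points of density are therefore covered by the increasing sequence of closed sets
\[
S_j=\{x\in S:\ |\psi(y)-\psi(x)|\le\eta\rho(x,y)^2\text{ for all }y\in D(x,1/j)\}.
\]
Covering $X$ by $O(s^{-2})$ balls of small radius $s$ shows that $\mathcal H^1(\psi(S_j))\le C\eta$. As $\eta$ is arbitrary, the points of density have null image. The other points of $S$ form a set of zero area, and have null image by \eqref{hausdorff}.

Thus $\psi$ vanishes on the connected component of $x_0$ in $S$. If $d_\infty$ is nondegenerate, every component is a single point. The converse is part (2).
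\end{proof}

In higher dimensions the last argument breaks down, for the same reason as in Whitney's example \cite{whitney} of a function that is not constant on a connected set of critical points. We use a snowflake curve of the kind studied by Assouad \cite{assouad}.

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
Define $Z:\R/2\pi\mathbb Z\to\C^2$ by
\[
Z(t)=\Big(\sum_{j\ge0\text{ even}}4^{-j}e^{i16^jt},\ \sum_{j\ge1\text{ odd}}4^{-j}e^{i16^jt}\Big).
\]
Let $h\in(0,\pi]$ be the distance from $t$ to $t'$ on the circle. Choose $j\ge0$ with $\beta=16^jh\in(\pi/16,\pi]$. Consider the coordinate that contains the $j$th term. That term contributes $2\cdot4^{-j}\sin(\beta/2)$ in modulus to $Z(t)-Z(t')$. The earlier terms contribute at most $4^{-j}\beta/15$, and the later terms at most $2\cdot4^{-j}/15$.

The function $2\sin(\beta/2)-(\beta+2)/15$ is concave on $[\pi/16,\pi]$, and exceeds $0.04$ at both endpoints. Since $4^{-j}\ge(h/\pi)^{1/2}$, we obtain
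\begin{equation}\label{snowflake}
|t-t'|\le C|Z(t)-Z(t')|^2.
\end{equation}
Place a small dilate of this Jordan curve in a chart of $X$. Call the image $S$, and continue to write $Z$ for its parametrization. Let $r$ be given by \eqref{distgauge}. By Theorem~\ref{thm:lower}, some metric of class $r$ has singular support $S$. It remains to show that $d_\infty$ is nondegenerate. Distinct points at $d_\infty$-distance zero must both lie in $S$, so it suffices to prove
\[
d_\infty(Z(t),Z(t'))\ge c|t-t'|.
\]

Let $\Gamma$ be a path from $Z(t)$ to $Z(t')$, and let $0<\eta<1$. Cut $\Gamma$ into consecutive arcs, where the arc starting at $y_i$ has length $\ell_i=(r_\infty(y_i)+\eta)/2$. The last arc may be shorter. On the $i$th arc we have $r_\infty+\eta\ge\ell_i$. For the last arc $\ell_i\le\eta$, because it ends in $S$.

Let $Z(t_i)$ be a point of $S$ nearest to $y_i$. Then $\rho(Z(t_i),Z(t_{i+1}))\le C\ell_i$, so $|t_i-t_{i+1}|\le C\ell_i^2$ by \eqref{snowflake}. Summing over $i$,
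\[
|t-t'|\le C\int_\Gamma(r_\infty+\eta)\,ds+C\eta^2.
\]
Let $\eta\to0$, and take the infimum over $\Gamma$.
\end{proof}

\end{document}
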